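\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Probe}{\textsc{Probe}}

\title{Nearly Tight Bounds for Online Chasing of Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online problem of chasing \emph{linear equations}. At each step a system of equations is revealed, and the algorithm must move to one of its solutions, paying the Euclidean distance traveled. With two real variables and one equation per step this is line chasing, which admits a small constant competitive ratio.

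We show that no constant ratio is possible when the variables are integers, even for lines in $\ints^2$ and even with randomization. We also nearly determine how fast the ratio grows. On inputs of optimum cost at most $R$, the best deterministic ratio in any fixed dimension $d\ge2$ lies between $2^{\Omega(\sqrt{\log R})}$ and $2^{O(\sqrt{\log R\log\log R})}$. Our algorithm also handles convex quadratic costs, and its ratio is polynomial in the dimension. For real variables, we prove that the ratio for chasing $k$-dimensional affine subspaces is $\Theta(k)$, improving the lower bound of $\Omega(\sqrt k)$. Thus hyperplanes alone are, up to a constant factor, as hard to chase as arbitrary convex sets.
\end{abstract}

\section{Introduction}

In \emph{convex body chasing}, the input is an initial point $x_0\in\reals^d$ and a sequence of convex sets $X_1,\dots,X_m$, called requests. After seeing $X_t$, and before seeing $X_{t+1}$, an online algorithm chooses a point $x_t\in X_t$. Its cost is $\ALG=\sum_t|x_t-x_{t-1}|$, where $|\cdot|$ is the Euclidean norm. The algorithm is \emph{$c$-competitive} if $\ALG\le c\cdot\OPT$, where $\OPT$ is the least cost of a solution computed offline. For randomized algorithms we take the expected cost on an input fixed in advance.

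The problem is due to Friedman and Linial~\cite{FL}, who proved a lower bound of $\sqrt d$ and conjectured that the ratio is finite in every dimension. Bubeck \emph{et al.}~\cite{BLLS} confirmed this. Argue \emph{et al.}~\cite{AGGT} and Sellke~\cite{Sellke} then obtained ratios $O(d)$ and $d$, respectively. Very recently, Christianson~\cite{Chr} proved a matching lower bound of $\Omega(d)$, with polytopes as requests.

The most basic requests are \emph{flats}, that is, solution sets of systems of linear equations. Lines were treated already in~\cite{FL}, and Antoniadis \emph{et al.}~\cite{Ant} gave a $2^{O(d)}$-competitive algorithm for all flats. Bienkowski \emph{et al.}~\cite{Lines} showed that lines can be chased with ratio $3$ in every dimension. For flats of dimension $k$, the known bounds are $\Omega(\sqrt k)$ and $2k+1$~\cite{AGG}. It has thus remained possible that equations are much easier than inequalities.

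A second question concerns integrality. In applications such as the right-sizing of data centers~\cite{Lin}, the coordinates count machines. In \emph{integer chasing}, both the online and the offline solution must consist of points of $\ints^d$, and every request contains such a point. Albers and Quedenfeld~\cite{AQ1} found the optimal ratios for chasing convex functions on $\ints$, which are constant. They also showed that the deterministic ratio on $\ints^d$ is at least exponential in $d$~\cite{AQ2}. We are not aware of earlier work on whether line chasing remains competitive over the integers.

\subsection{Our results}

Since the lattice has a unit of length, we measure the ratio for integer chasing on inputs with $\OPT\le R$, as a function of $R\ge4$. Our algorithms do not need to know $R$.

In Section~\ref{sec:alg} we give a deterministic algorithm for integer flats and for convex quadratic costs, with ratio
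\[
 d^{O(1)}\cdot 2^{O(\sqrt{\log R\cdot\log(d\log R)})}.
\]
In Section~\ref{sec:lower} we prove that this is nearly optimal. Already for lines in $\ints^2$, deterministic algorithms have ratio $2^{\Omega(\sqrt{\log R})}$, and randomized algorithms have ratio $\Omega(\sqrt{\log R}/\log\log R)$. So the constant ratio of~\cite{FL,Lines} does not survive integrality.

Two shorter arguments place these bounds in context. For \emph{nested} convex requests, integer chasing has a ratio that depends only on $d$ (Section~\ref{sec:nested}). For arbitrary convex requests, the deterministic ratio is polynomial in $R$ (Proposition~\ref{prop:bodies}). For each fixed $d\ge2$ we obtain the following classification.

\begin{center}
\begin{tabular}{lcc}
\hline
requests in $\ints^d$ & deterministic & randomized\\
\hline
nested convex sets & $\Theta(1)$ & $\Theta(1)$\\
lines, or all flats & $2^{(\log R)^{1/2+o(1)}}$ & $(\log R)^{\Theta(1)}$\\
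all convex sets & $R^{\Theta(1)}$ & $(\log R)^{\Theta(1)}$\\
\hline
\end{tabular}
\end{center}

\noindent The upper bounds $R^{O(1)}$ and $(\log R)^{O(1)}$ follow from the general results recalled below.

Finally, in Section~\ref{sec:real} we return to real variables and prove a lower bound of $\Omega(d)$ for chasing hyperplanes in $\reals^d$. Together with~\cite{AGG}, this shows that the ratio for $k$-dimensional flats is $\Theta(k)$. It also gives a short, self-contained proof of the Euclidean case of Christianson's theorem.

\subsection{Other related work}

All these problems are \emph{metrical task systems}. On an $n$-point metric space, the optimal deterministic ratio for arbitrary tasks is $2n-1$~\cite{BLS}, and there is a randomized $O(\log^2n)$-competitive algorithm~\cite{BCLL}. By doubling a guess for $\OPT$, these results apply to integer chasing with $n=(O(R))^d$.

Our lower bounds use the familiar method of composing a task system with copies of itself at separated scales~\cite{BKRS}. Offline solutions that wait in inactive copies appear in the lower bounds for layered graph traversal~\cite{Fiat,BCR}. The gain from the deviation of a sum of random signs is used in~\cite{BCR} and, through it, in~\cite{Chr}. Simulating a cost function by alternating two requests is also standard~\cite{Ant,BLLS}. What we add are ways of realizing such recursions by equations alone: by parities of digits over the integers, and by a scaling coordinate over the reals.

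Nested convex sets over the reals were studied in~\cite{Nested,ABCGL,BKLLS}. Our algorithm for the integer version combines the centroid of an inflated body, as in~\cite{BKLLS}, with Lenstra's branching on lattice hyperplanes~\cite{Lenstra}.

\section{An Algorithm for Integer Flats}
\label{sec:alg}

In this section a request is a function $f_t:\ints^d\to[0,\infty]$, not identically $\infty$, and a solution pays $\sum_t\bigl(|x_t-x_{t-1}|+f_t(x_t)\bigr)$. We call $f$ \emph{tame} if
\begin{equation}\label{eq:tame}
 f\Bigl(\sum_{i=1}^p\varepsilon_iy_i\Bigr)\le p\sum_{i=1}^pf(y_i)
 \qquad\text{whenever } \varepsilon_i=\pm1 \text{ and } \sum_{i=1}^p\varepsilon_i=1 .
\end{equation}
The function that is $0$ on a flat and $\infty$ elsewhere is tame. A non-negative convex quadratic has the form $|Ax-b|^2+c$ with $c\ge0$, so it is tame by the Cauchy--Schwarz inequality.

The idea is as follows. Suppose that the optimum stays in a ball of radius $r$. We cut the input into phases in which it pays only $r/M$. In each phase we guess where the optimum starts, and we chase recursively around this guess with a somewhat larger budget. There are about $M^d$ essentially different guesses, but only logarithmically many can fail. Indeed, in a longer list, some guess is close to a short signed sum of later guesses. The same signed sum of the later solutions then shows that this guess should not have failed.

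Fix an integer $D\ge2$. Let $n\ge2$ be the least integer with
\begin{equation}\label{eq:n}
 2^n>(n+1)(1+n^3D)^d ,
\end{equation}
and let $M=n^2D$. Note that $n=O(d\log(dD))$.

\begin{center}
\begin{minipage}{0.95\textwidth}
\hrule\smallskip
\textbf{Algorithm $\Probe(c,r)$.}
The algorithm starts at $c\in\ints^d$. As soon as the offline optimum from $c$ exceeds $r$, it \emph{fails} and stops, without serving the current request. If $r<1$, it stays at $c$ until then.

If $r\ge1$, it works in phases. Let $t$ be the current step and $s$ the first step of its phase. A sequence of lattice points $y_s,\dots,y_t$ is \emph{cheap} if $|y_s-c|\le r$ and
\[
 \textstyle\sum_{i=s}^tf_i(y_i)+\sum_{i=s+1}^t|y_i-y_{i-1}|\le r/M .
\]
\begin{enumerate}
\item If there is no cheap sequence, serve $f_t$ at a minimizer of $f_t$ among the lattice points within distance $r$ of $c$. This completes the phase.
\item Otherwise, serve $f_t$ where the current \emph{trial} does. If $t=s$, or if the current trial fails at step $t$, first start a new trial: pick a cheap sequence $y$ and simulate $\Probe(y_s,r/D)$ on the requests from $f_s$ onwards.
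\end{enumerate}
\hrule
\end{minipage}
\end{center}

A trial does not fail before or at the step in which it is started, because $r/M\le r/D$.

\begin{lemma}\label{lem:trials}
If all requests are tame, then each phase has fewer than $n$ trials.
\end{lemma}

\begin{proof}
Suppose that trials are started at steps $t_1<\dots<t_n$ of one phase, from cheap sequences $y^1,\dots,y^n$. Let $c_i=y^i_s$. Consider the sums $\sum_{i\in I}c_i$ over all $I\subseteq\{1,\dots,n\}$ of size $\lfloor n/2\rfloor$. There are at least $2^n/(n+1)$ such sets, and the sums lie in a ball of radius $nr/2$. This ball has at most $(1+nM)^d$ points at pairwise distances exceeding $r/M$. By~\eqref{eq:n}, two different sets $I,J$ have sums within distance $r/M$ of each other. (This is the pigeonhole argument of Siegel's lemma.)

Remove the common elements of $I$ and $J$. Let $j$ be the least remaining index, say $j\in I$. The sequence
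\[
 y=\sum_{i\in J}y^i-\sum_{i\in I\setminus\{j\}}y^i
\]
is defined on steps $s,\dots,t_{j+1}$, since it involves only indices above $j$. It has at most $n-1$ terms, whose signs add up to $1$. By~\eqref{eq:tame} and the triangle inequality, its cost is at most $(n-1)^2r/M$. Moreover, $|y_s-c_j|\le r/M$. So the requests up to step $t_{j+1}$ can be served from $c_j$ at cost at most $n^2r/M=r/D$. This contradicts the failure of trial $j$ at step $t_{j+1}$.
\end{proof}

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm for tame requests on $\ints^d$ whose competitive ratio, on inputs with $\OPT\le R$, is $d^{O(1)}\cdot2^{O(\sqrt{\log R\cdot\log(d\log R)})}$.
\end{theorem}

\begin{proof}
Let $C(r)\cdot r$ be the supremum of the cost of $\Probe(c,r)$. For $r<1$ we have $C(r)\le1$, since an offline solution of cost less than $1$ never leaves $c$.

Let $r\ge1$, and fix an offline solution $y^*$ of cost at most $r$ for the requests that $\Probe(c,r)$ serves. It stays within distance $r$ of $c$. Its restriction to a completed phase is not cheap, so it costs more than $r/M$. Hence there are at most $M$ phases.

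We charge each trial for walking from $c$ to its starting point, running the whole simulation, and returning to $c$. This costs at most $2r+2C(r/D)\,r/D$. We charge the last step $t$ of a completed phase for a round trip from $c$, of length at most $2r$, and for its service cost, which is at most $f_t(y^*_t)$. These service costs add up to at most $r$. By the triangle inequality, the charges cover the actual cost. By Lemma~\ref{lem:trials},
\[
 C(r)\le Mn\bigl(2+2C(r/D)/D\bigr)+1\le a\,C(r/D)+2aD,\qquad\text{where } a=2n^3 .
\]
Thus $C(r)+4D\le a\,(C(r/D)+4D)$, and for $r\ge1$ we get
\[
 C(r)\le5D\,a^{1+\log r/\log D}.
\]

With $\bar r=\max(r,4)$, choose $\log_2D=\lceil\sqrt{\log_2\bar r\cdot\log_2(d\log_2\bar r)}\,\rceil$. Then $\log a=O(\log(d\log\bar r))$, and therefore
\[
 \log C(r)=O\Bigl(\sqrt{\log\bar r\cdot\log(d\log\bar r)}+\log d\Bigr).
\]

The final algorithm follows $\Probe(x_0,r)$ for $r=\frac12,1,2,4,\dots$, each with its own $D$. When one run fails, it simulates the next one from the beginning of the input. If $\OPT\le\frac12$, it pays exactly $\OPT$. Otherwise it uses only values $r\le2\,\OPT$, and it pays at most $2C(r)\,r$ for each of them. Summing over $r$ gives the theorem.
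\end{proof}

\section{An Algorithm for Nested Requests}
\label{sec:nested}

We now allow arbitrary closed convex requests, but assume that $X_1\supseteq X_2\supseteq\cdots$. This models an integer program whose constraints arrive online. We use two classical facts about convex bodies in $\reals^j$.
\begin{itemize}
\item A convex subset of a body that misses the centroid of the body has at most a $1-1/e$ fraction of its volume~\cite{Grunbaum}.
\item If a body contains no point of a lattice, then some non-zero vector of the dual lattice varies by only $O(j^2)$ on it~\cite{KL}. By taking a small neighborhood, this extends to all non-empty compact convex sets.
\end{itemize}

\begin{theorem}\label{thm:nested}
There is a deterministic $d^{O(d)}$-competitive algorithm for chasing nested convex sets in $\ints^d$.
\end{theorem}

\begin{proof}
Let $\Lambda\subseteq\ints^d$ be a translate of a lattice of rank $j$, and let $Q$ be a compact convex set of diameter at most $r$ in the affine hull of $\Lambda$. Write $K$ for the intersection of the current request with $Q$. We describe a procedure that serves requests at points of $K\cap\Lambda$ until this set is empty. It moves at most $c_jr$ after its first position, where $c_j=j^{O(j)}$ and $c_0=0$.

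We use induction on $j$ and, for fixed $j$, on the scale $r$. If $j=0$ or $r<1$, there is at most one point to consider. Otherwise let $\delta=1/(Cj^2)$ for a large constant $C$, and let $\mathbb B$ be the unit ball of the $j$-dimensional space.

The procedure works in rounds. At the start of a round it computes the centroid $c$ of $K+\delta r\mathbb B$. It then runs recursively on $Q\cap(c+2\delta r\mathbb B)$, which has diameter at most $4\delta r$. When this call ends, and $K\cap\Lambda$ is still non-empty, there are two cases.

\begin{description}
\item[Case 1.] $c\notin K+\delta r\mathbb B$. We start a new round. The volume of $K+\delta r\mathbb B$ has been multiplied by at most $1-1/e$. It always lies between the volumes of $\delta r\mathbb B$ and $2r\mathbb B$. So there are at most $N=1+3j\ln(2/\delta)$ rounds.

\item[Case 2.] Some $p\in K$ has $|p-c|\le\delta r$. The set $p+\delta(K-p)$ lies in $K\cap(c+2\delta r\mathbb B)$, so it has no point of $\Lambda$. Hence $K\cap\Lambda$ is covered by $O(j^2/\delta)=O(j^4)$ translates of a lattice of rank $j-1$. We run the procedure on each of them in turn, and then stop.
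\end{description}

Each recursive call begins with a move of length at most $r$. The total movement is therefore at most
\[
 N(r+4\delta c_jr)+O(j^4)(r+c_{j-1}r).
\]
For large $C$ we have $4\delta N\le\frac12$, so the induction goes through with $c_j=O(j^4)(c_{j-1}+1)$.

The final algorithm stays at $x_0$ while it can. It then runs the procedure with $\Lambda=\ints^d$ on the balls of radii $1,2,4,\dots$ around $x_0$. The last radius used is at most $2\,\OPT$.
\end{proof}

\section{Lower Bounds for Integer Lines}
\label{sec:lower}

For general convex requests, a lower bound comes easily from the two-row gadget of Bubeck, Rabani and Sellke~\cite{BRS}.

\begin{proposition}\label{prop:bodies}
Every deterministic algorithm for chasing convex sets in $\ints^2$ has ratio $\Omega(\sqrt R)$.
\end{proposition}

\begin{proof}
Let $n\ge2$ and start at the origin. When the algorithm has first coordinate $a\in[0,n^2]$, request the convex hull of $[0,a-n]\times\{0\}$ and $[a+n,n^2]\times\{1\}$, one of which may be empty. This hull has no lattice points outside the two segments. After $n^2$ requests the algorithm has paid at least $n^3$.

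One of the values $0,n,2n,\dots,n^2$ lies in at most $2n$ of the excluded windows $(a-n,a+n)$. An offline solution moves to this value. It pays $O(n)$ for each of these windows and at most $1$ for every other request, so $\OPT=O(n^2)$.
\end{proof}

By Theorem~\ref{thm:alg}, nothing of this kind can be done with lines. Instead, we encode $k$ bits in the digits of one integer, and we use lines to test parities of these bits. We first describe the game that this encodes.

The \emph{tree game} has parameters $k$, $B$ and $n$. Its states are the vectors in $\{0,1\}^k$. Moving between two different states costs $B^{j-1}$, where $j$ is the highest coordinate in which they differ. The online algorithm starts in state $0$. In step $t=1,\dots,n$ a state $z^t$ is announced. The algorithm pays $1$ if it is in state $z^t$, and it may then move.

We restrict the offline solutions. A state $y$ is \emph{waiting} for $z$ if, for some $j$,
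\[
 y_i=z_i\ \text{ for } i>j,\qquad y_j\ne z_j,\qquad y_i=0\ \text{ for } i<j .
\]
A \emph{waiting solution} is a sequence $y^0=0,y^1,\dots,y^n$ in which each $y^t$ with $t\ge1$ equals $z^t$ or is waiting for $z^t$. Its cost is
\[
 W=\#\{t:y^t=z^t\}+\sum_{t,j}B^{j-1}|y^t_j-y^{t-1}_j| .
\]

The point of this restriction is that a single parity separates $z$ from all its waiting states. If $z\ne0$, let $i(z)$ be the lowest index of a $1$ in $z$, and let $\beta(z)=0$. If $z=0$, let $i(z)=k$ and $\beta(z)=\frac12$. Define
\[
 \pi_z(y)=y_1+\dots+y_{i(z)}+2\beta(z)\pmod2 .
\]
Clearly $\pi_z(z)=1$. We claim that $\pi_z(y)=0$ if $y$ is waiting for $z$, with index $j$. If $z=0$, then $y$ has a single $1$. If $z\neq0$ and $j\ge i(z)$, then the first $i(z)$ coordinates of $y$ vanish. If $z\ne0$ and $j<i(z)$, then exactly two of them equal $1$. The claim holds in each case.

\begin{lemma}\label{lem:reduction}
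Let $B\ge100k$ be even, let $n\ge2B^{k-1}$, and let $U=5nB$. Each state $z$ can be translated into a sequence of $2(k+1)$ lines so that the following holds for the translation of $z^1,\dots,z^n$, with initial point $(0,0)$.
\begin{enumerate}
\item[(a)] Every online algorithm for integer line chasing induces an online algorithm for the tree game of cost at most $11\,\ALG/U$.
\item[(b)] If there is a waiting solution of cost $W$, then $\OPT\le2U(W+5kn/B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the distance to the nearest integer. The \emph{base line} is the line whose lattice points are $(Ux,x)$ for $x\in\ints$. We refer to such a point by $x$.

A \emph{test} is a pair $(\alpha,\beta)$ with $0<\alpha\le1$ and $\beta\in\{0,\frac12\}$. Its \emph{value} at $x$ is $\|\alpha x+\beta\|$. Let $q$ be an even integer nearest to $U/(1+\alpha)$. Then $U/3\le q\le U$ and $|U-q(1+\alpha)|\le2$. The \emph{test line} is the line whose lattice points are $(q(v-\beta),v)$ for $v\in\ints$.

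Let $|x|\le n$. The horizontal offset from $(Ux,x)$ to the point with index $v$ differs by at most $2n$ from $q\,|(1+\alpha)x+\beta-v|$. If $v$ is the integer nearest to $(1+\alpha)x+\beta$, then the vertical offset is at most $n+1$. So the distance $\Delta$ from $(Ux,x)$ to the lattice points of the test line satisfies
\begin{equation}\label{eq:test}
 \tfrac13\|\alpha x+\beta\|-\tfrac1B\ \le\ \Delta/U\ \le\ \|\alpha x+\beta\|+\tfrac1B .
\end{equation}

For a state $z$ we use the $k$ \emph{digit tests} $(B^{1-j},0)$, for $j=1,\dots,k$, and the \emph{parity test}
\[
 \Bigl(\tfrac12\textstyle\sum_{j\le i(z)}B^{1-j},\ \beta(z)\Bigr).
\]
For each of these tests we request its test line and then the base line.

\paragraph{Proof of (a).}
Call $x$ \emph{regular} if $\sum_j\|x/B^{j-1}\|\le\frac14$. The \emph{state} of a regular $x$ is the vector whose $j$th coordinate is the parity of the integer nearest to $x/B^{j-1}$. Let $x_t$ be the position of the algorithm after the lines of step $t$, with $x_0=0$. If $x_t$ is regular, the induced algorithm moves to the state of $x_t$, and otherwise it stays. As an exception, once some $|x_t|>n$, it never moves again. In that event $\ALG\ge Un$, so the remaining steps cost it at most $\ALG/U$. We now bound its cost before this happens.

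If the states of two regular points differ in coordinate $j$, then the points differ by at least $B^{j-1}/2$. So the induced algorithm pays at most $2\,\ALG/U$ for movement.

Suppose that it is in state $z^t$ at the start of step $t$. If $x_{t-1}$ is not regular, the values of the digit tests at $x_{t-1}$ add up to more than $\frac14$. If $x_{t-1}$ is regular, its state is $z^t$. Since $\pi_{z^t}(z^t)=1$, the parity test then has value at least $\frac12-\frac18$.

In either case the line algorithm pays at least $U/8$ in this step. Indeed, if it serves some base line request away from $x_{t-1}$, it pays at least $U$. Otherwise it makes $k+1$ round trips from $x_{t-1}$, and by~\eqref{eq:test} it pays at least $2U\bigl(\frac1{12}-\frac{k+1}B\bigr)\ge U/8$. So such steps cost the induced algorithm at most $8\,\ALG/U$ in total, and (a) follows.

\paragraph{Proof of (b).}
In step $t$, move along the base line to $x=\sum_jy^t_jB^{j-1}\le n$, and serve each test line by a round trip. Since $B$ is even, $x/B^{j-1}$ is the sum of an even integer, the bit $y^t_j$, and a number in $[0,2/B]$. So each digit test has value at most $2/B$, and the parity test has value at most $\frac12\pi_{z^t}(y^t)+k/B$.

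By~\eqref{eq:test}, the round trips cost at most $2U\bigl(\frac12\pi_{z^t}(y^t)+5k/B\bigr)$. Here $\pi_{z^t}(y^t)=0$ unless $y^t=z^t$. Changing bit $j$ costs at most $2UB^{j-1}$. Summing over all steps gives (b).
\end{proof}

\begin{theorem}\label{thm:det}
On inputs with $\OPT\le R$, every deterministic algorithm for line chasing in $\ints^2$ has competitive ratio $2^{\Omega(\sqrt{\log R})}$.
\end{theorem}

\begin{proof}
Let $B=100k\,2^k$ and $n=B^k$. For $j=0,\dots,k$, partition the steps into consecutive \emph{$j$-blocks} of length $B^j$. At the start of each $(j-1)$-block, the adversary sets $z_j$ to the current $j$th coordinate of the induced algorithm, and keeps it for the whole block.

We claim that if the algorithm agrees with $z$ in all coordinates above $j$ at the start of a $j$-block, then it pays at least $B^j$ in this block. For $j=0$ this is immediate. Let $j\ge1$. If the algorithm changes a coordinate above $j$ during the block, it pays at least $B^j$. Otherwise the claim applies to each of the $B$ sub-blocks. Taking $j=k$ and using Lemma~\ref{lem:reduction}(a), we get $\ALG\ge UB^k/11$.

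We define a waiting solution $y$ from the highest coordinate down. Call a $j$-block \emph{active} if $y$ and $z$ agree on it in all coordinates above $j$. On an active $j$-block with $j\ge1$, let $y_j$ be a least frequent value of $z_j$ in that block. On all other $j$-blocks let $y_j=0$. Below the highest disagreement with $z$, all coordinates of $y$ vanish, so this is a waiting solution.

There are at most $(B/2)^{k-j}$ active $j$-blocks, and the active $0$-blocks are the steps with $y=z$. Hence
\[
 W\le(B/2)^k+\sum_{j=1}^k2B^{j-1}(B/2)^{k-j}\le B^k(2^{-k}+4/B).
\]
Lemma~\ref{lem:reduction}(b) now gives $\OPT\le4UB^k/2^k$. So the ratio is at least $2^k/44$, while $\OPT=2^{O(k^2)}$. It remains to choose $k=\Theta(\sqrt{\log R})$.
\end{proof}

\begin{theorem}\label{thm:rand}
On inputs with $\OPT\le R$, every randomized algorithm for line chasing in $\ints^2$ has competitive ratio $\Omega(\sqrt{\log R}/\log\log R)$.
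\end{theorem}

\begin{proof}
For a large integer $N$, let $k=\lceil\sqrt N\ln N\rceil$, $B=100kN2^k$ and $n=(2B)^k$. Now a $j$-block has length $(2B)^j$, and $z_j$ is drawn independently and uniformly at the start of each $(j-1)$-block. It suffices to bound the expected cost of a deterministic algorithm on this random input.

Let $\Phi_t(y)$ be the expected number of steps $s>t$ with $z^s=y$, given the first $t$ steps. Then $\Phi_0(y)=B^k$. Suppose that $j$ is the highest coordinate in which $y$ and $y'$ differ. Steps beyond the current $(j-1)$-block contribute equally to $\Phi_t(y)$ and $\Phi_t(y')$. For $1\le i<j$, the future steps that lie in the current $i$-block but not in the current $(i-1)$-block have $i$ fresh coordinates. They contribute at most $B^i$ to each. Hence
\[
 |\Phi_t(y)-\Phi_t(y')|\le2B^{j-1}.
\]
It follows that twice the cost of the induced algorithm so far, plus $\Phi_t$ at its current state, is a submartingale. Since $\Phi_n=0$, its expected cost is at least $B^k/2$. Thus $\E\,\ALG\ge UB^k/22$.

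We define a waiting solution as before, with one change. We split each active $j$-block into $2B/N$ groups of $N$ consecutive sub-blocks, and choose a least frequent value of $z_j$ separately in each group.

A sum $S$ of fixed reals with independent random signs satisfies Khintchine's inequality
\begin{equation}\label{eq:khintchine}
 \E|S|\ge\sqrt{\E S^2/3}.
\end{equation}
So an active $j$-block has in expectation at most $\gamma B$ active sub-blocks, where $\gamma=1-1/(2\sqrt N)$. Therefore
\[
 \E W\le(\gamma B)^k+\sum_{j=1}^k(\gamma B)^{k-j}\cdot\frac{2B}N\cdot2B^{j-1}
 \le B^k\Bigl(\gamma^k+\frac8{\sqrt N}\Bigr)\le\frac{9B^k}{\sqrt N}.
\]
Since $5kn/B\le B^k/\sqrt N$, we get $\E\,\OPT\le20UB^k/\sqrt N$. The ratio is thus $\Omega(\sqrt N)=\Omega(k/\log k)$. Every input in the support has $\OPT=O(Un)=2^{O(k^2)}$, and the theorem follows.
\end{proof}

Both theorems hold in $\ints^d$ for every $d\ge2$, by placing the lines in a coordinate plane.

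\section{Lower Bound for Real Hyperplanes}
\label{sec:real}

Over the reals, we add one coordinate $z$ at a time, and let it scale the instance built so far by $1+z$ or $1-z$, at random. Scaling preserves hyperplanes. The sign changes too often for an online algorithm to profit from moving $z$. The offline solution knows which sign prevails, and it moves $z$ slowly while it moves in the other coordinates. By the Pythagorean theorem, this costs it very little.

A \emph{game of value $A$} in $\reals^d$ is a finitely supported distribution on sequences of hyperplanes, all of the same length, with two properties.
\begin{enumerate}
\item[(i)] Every deterministic online algorithm, from any starting point, has expected cost at least $A$.
\item[(ii)] Each sequence comes with a closed polygonal path from the origin that visits its hyperplanes in order. The expected length of this path is at most $1$.
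\end{enumerate}

\begin{theorem}\label{thm:real}
Every online algorithm for chasing hyperplanes in $\reals^d$, deterministic or randomized, has competitive ratio at least $d/1020$.
\end{theorem}

\begin{proof}
By averaging, a game of value $A$ gives a lower bound of $A$. In $\reals^1$, the sequence $\{0\},\{\frac12\},\{0\}$ is a game of value $1$. We turn a game of value $A\ge1$ in $\reals^d$ into one of value $A+1/1020$ in $\reals^{d+1}$.

Let the given game have length $n$. Write its hyperplanes as $\langle a,x\rangle=b$ with $|a|=1$. Let $\beta$ bound all the numbers $|b|$ and the norms of all points on the paths in (ii). Put
\[
 \tau=2\lceil50A\rceil,\qquad N=\tau^2,\qquad L=10\sqrt\tau,\qquad w=L/N,\qquad\varepsilon=w/m,
\]
where $m$ is a sufficiently large integer. Note that $100A\le\tau\le102A$.

The new game has $N$ rounds, with independent uniform signs $s_1,\dots,s_N$. Round $i$ consists of $m$ independent copies of the given game. In them, each hyperplane $\langle a,x\rangle=b$ is replaced by
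\[
 \{(x,z)\in\reals^d\times\reals:\ \langle a,x\rangle=\varepsilon(1+s_iz)\,b\}.
\]

\paragraph{The online cost.}
Consider one copy in a round with sign $s$. Let $z_0$ be the algorithm's last coordinate just before this copy. Let $\ell$ and $v$ be the distances that $x$ and $z$ travel during the copy. Replace each position $x_t$ by $x_t+\varepsilon s(z_0-z_t)b_ta_t$. This gives an online solution of the given game scaled by $\varepsilon(1+sz_0)$, of length at most $\ell+2n\beta\varepsilon v$. Conditioning on $s$ and on everything before the copy, and using (i), we get
\[
 \E[\ell+2n\beta\varepsilon v]\ \ge\ A\varepsilon\,\E|1+sz_0| .
\]

Let $X$ and $V$ be the sums of $\ell$ and $v$ over the round, and let $Z$ be the last coordinate before the round. Then $1+sz_0\ge1+sZ-V$ for each copy, and $\E[sZ]=0$. For large $m$ we have $2n\beta\varepsilon\le Aw$. Summing over the $m$ copies gives
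\[
 \E X\ \ge\ Aw-p\,\E V,\qquad\text{where } p=2Aw\le\frac1{5\sqrt\tau}.
\]
Let $q=\sqrt{1-p^2}$. The cost of the round is at least $\sqrt{X^2+V^2}\ge qX+pV$, so its expectation is at least $qAw$. Over all rounds, the expected online cost is at least
\begin{equation}\label{eq:online}
 AL\Bigl(1-\frac1{25\tau}\Bigr).
\end{equation}

\paragraph{The offline cost.}
For $i=0,\dots,N$ let $\varphi_i=\min(i,N-i)/N$. Let $S=\sum_{i=1}^Ns_i\varphi_i$, and choose a sign $\sigma$ with $\sigma S=-|S|$. Since $\sum_i\varphi_i^2\ge N/12$, inequality~\eqref{eq:khintchine} gives $\E|S|\ge\tau/6$.

In round $i$, concatenate the $m$ closed paths from (ii). Let $Y_i$ be their total length, and let $y(u)$, for $u\in[0,1]$, traverse them at constant speed. Let $z(u)$ move linearly from $\sigma\varphi_{i-1}$ to $\sigma\varphi_i$. The curve
\[
 u\mapsto\bigl(\varepsilon(1+s_iz(u))\,y(u),\ z(u)\bigr)
\]
visits the hyperplanes of the round in order. These $N$ curves join to form a closed curve from the origin, and replacing it by an inscribed polygon can only shorten it.

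Put $\lambda_i=1+s_i\sigma\varphi_i+1/N$, so that $\lambda_i\ge\frac12$. The curve of round $i$ has length at most
\[
 \sqrt{(\varepsilon Y_i\lambda_i)^2+N^{-2}}+\varepsilon\beta/N .
\]
As $m\to\infty$, the bounded random variables $\varepsilon Y_i$ converge in probability to a constant that is at most $w$. Also
\[
 \sqrt{(w\lambda_i)^2+N^{-2}}\le w\lambda_i+\frac1{N^2w}.
\]
So the limit superior of the expected total length is at most
\[
 L+w-w\,\E|S|+\frac1L\ \le\ L\Bigl(1+\frac1{\tau^2}-\frac1{6\tau}+\frac1{100\tau}\Bigr)\ <\ L\Bigl(1-\frac1{7\tau}\Bigr).
\]

Fix $m$ so large that the expected length is below the last quantity, and divide all distances by this quantity. By~\eqref{eq:online}, the result is a game of value at least
\[
 A\cdot\frac{1-1/(25\tau)}{1-1/(7\tau)}\ \ge\ A+\frac A{10\tau}\ \ge\ A+\frac1{1020}.\qedhere
\]
\end{proof}

Hyperplanes of $\reals^{k+1}$ are $k$-dimensional flats, and such flats can be chased with ratio $2k+1$ in any dimension~\cite{AGG}. So for $1\le k<d$, the optimal ratio for chasing $k$-dimensional flats in $\reals^d$ is $\Theta(k)$, with constants independent of $d$.

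\section{Final Comments}

Our deterministic bounds for integer flats differ by a factor of $\sqrt{\log\log R}$ in the exponent. This factor arises because each level of $\Probe$ loses a power of the number of trials, while each level of our adversary gains only a constant. For randomized algorithms, the exponent of $\log R$ lies between $\frac12$ and $2$, and we do not know its value.

We have not considered running time. Algorithm $\Probe$ solves offline integer problems exactly, and it would be interesting to know what approximate solutions can achieve.

Over the reals, Theorem~\ref{thm:real} settles the order of growth, but we made no attempt to optimize its constant. In particular, it does not determine the exact ratio for line chasing, which was asked for in~\cite{Lines}.

\end{document}
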